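# Optimal Thompson Sampling for Generalized Linear Bandits via Fixed-Design Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence sequences for generalized linear models (GLMs) lead to bandit algorithms that are either intractable or suboptimal. With changing action sets in dimension $d$, optimism has regret $\tilde O(d\sqrt T)$ but solves an NP-hard problem in each round, whereas Thompson sampling is efficient but has regret $\tilde O(d^{3/2}\sqrt T)$. We close this gap for every sequence of action sets that does not react to the learner. Our algorithm is Thompson sampling with the mean and the covariance taken from different parts of the data. For linear models, it uses one linear optimization and $O(d^2)$ operations per round. Its expected regret with at most $K\le\infty$ actions is $O\big(\sqrt{dT\min\{d,\log K\}\log(1+T/d)}\big)$, which matches the minimax lower bound up to a constant factor. For general GLMs, the horizon in the leading term is replaced by the total variance of the optimal actions, and the condition number appears only in a term polylogarithmic in $T$. We also show that no choice of confidence width gives this rate for optimism, and that $d^{3/2}$ is unavoidable for algorithms of our type when the action sets are adaptive.

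## 1 Introduction

Generalized linear bandits are a central source of inference problems with adaptively chosen covariates. In each round $t=1,\dots,T$, a learner receives a compact *action set* $\mathcal A_t$ contained in the unit ball of $\mathbb R^d$. It picks $X_t\in\mathcal A_t$ and observes a label $Y_t$ with conditional density

$$p(y|X_t,\theta^\star)=\exp\big(\langle\theta^\star,X_t\rangle y-\psi(\langle\theta^\star,X_t\rangle)\big)h(y).$$

The parameter $\theta^\star$ is unknown, and the mean of the label is $\mu(\langle\theta^\star,X_t\rangle)$, where $\mu=\psi'$. With $a_t^\star$ a maximizer of $\langle\theta^\star,\cdot\rangle$ over $\mathcal A_t$, the learner wants to minimize

$$\mathrm{regret}_T=\sum_{t=1}^T\big(\mu(\langle\theta^\star,a_t^\star\rangle)-\mu(\langle\theta^\star,X_t\rangle)\big).$$

Unless stated otherwise, the action sets are *oblivious*: they are fixed before the interaction, may depend on $\theta^\star$, and are revealed one at a time. This covers fixed sets and, by conditioning, i.i.d. or otherwise exogenous contexts. The sets may be very large or infinite, so the learner accesses them through a *linear optimization oracle* $\mathrm{opt}_t(v)\in\arg\max_{a\in\mathcal A_t}\langle v,a\rangle$.

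The usual route to a regret bound passes through a confidence sequence for $\theta^\star$. Clerico, Flynn, Kotłowski and Neu (2025) derive such sequences from regret bounds for sequential prediction. Their width is of order $d\log T$ for adaptively chosen covariates, and the logarithm disappears for fixed designs. Playing optimistically with a confidence sequence of this width gives regret $O(d\sqrt T\log T)$ in the linear case (Abbasi-Yadkori et al., 2011), but finding the optimistic action is NP-hard even for polytopes (Dani et al., 2008). Thompson sampling needs just one oracle call. However, its analysis inflates the sampling covariance by the confidence width, and the regret becomes $\tilde O(d^{3/2}\sqrt T)$.

Agrawal and Goyal (2013), who proved the last bound, asked whether an efficient algorithm can achieve $d\sqrt T$. A sharper concentration inequality will not answer this question. The width is tight for adaptive designs (Lattimore, 2023; Hu and Simchi-Levi, 2026), and Thompson sampling can fail without the inflation (Hamidi and Bayati, 2020).

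We answer the question for oblivious action sets by changing how the data are used. In the linear case, the method is as follows. The observations are divided into *layers* $s=1,2,\dots$, and each layer runs its own ridge regression:

$$V_{t,s}=\mathrm{Id}+\sum_{i<t:\,S_i=s}X_iX_i^{\mathsf T},\qquad \hat\theta_{t,s}=V_{t,s}^{-1}\sum_{i<t:\,S_i=s}X_iY_i,\qquad\hat\theta_{t,0}=0.$$

Here $S_i$ is the layer of round $i$. In round $t$, the learner sets $L=L_t=\lceil\log_2(t+1)\rceil$ and takes three steps.

1. It draws a layer $S_t\in\{1,\dots,L\}$ with probabilities
$$q_s=\frac{2^{s-1}}{2^L-1}.\tag{1}$$
2. It draws $g_t\sim\mathcal N(0,\mathrm{Id})$ and, for a universal constant $\gamma$, plays
$$X_t=\mathrm{opt}_t\big(\hat\theta_{t,S_t-1}+\gamma V_{t,S_t}^{-1/2}g_t\big).\tag{2}$$
3. It adds $(X_t,Y_t)$ to layer $S_t$.

We call this *layered Thompson sampling*. The covariance in (2) comes from the layer that receives the observation, and the mean comes from the layer below. Consequently, the labels of a layer never influence its covariates, and each layer is a fixed-design experiment. Our main observation is that the sampling in each layer also halves the effect of the errors made in the layer below. The weights (1) then make these effects telescope.

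Our results are the following.

- For linear models, layered Thompson sampling is minimax optimal up to a constant factor (Theorem 4.1). For finite action sets, to our knowledge, this was not previously known for any algorithm, efficient or not.
- For general GLMs, a version with two oracle calls per round has a variance-dependent leading term that is free of the condition number (Theorem 4.2).
- Optimism with the usual confidence ellipsoids misses the minimax rate by a polynomial factor in $d$, whatever the width (Proposition 5.1).
- Agrawal and Goyal allow the action sets to adapt to the history. In that model, their $d^{3/2}\sqrt T$ bound is optimal up to logarithms among algorithms that make polynomially many calls to the oracle of the current round (Theorem 5.2).

Splitting data into layers to restore independence is an idea of Auer (2002), developed by Chu et al. (2011) and Li et al. (2019). Those algorithms eliminate actions using one confidence interval per action, and so they enumerate the action set. Katz-Samuels et al. (2020) and Wagenmaker et al. (2021) replace such union bounds by Gaussian suprema for a fixed action set, a case in which efficient $\tilde O(d\sqrt T)$ algorithms are known (Hazan and Karnin, 2016). Our use of the convexity of the optimal value follows Abeille and Lazaric (2017).

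For Thompson sampling itself, $\tilde O(d\sqrt T)$ bounds are known on average over a prior (Russo and Van Roy, 2014) and for smooth, strongly convex action sets (Abeille et al., 2025). The variant of Zhang (2022) attains this rate in the worst case, but samples from a distribution that need not be log-concave.

Section 2 presents a general conversion from estimation guarantees to regret bounds, and Section 3 proves the estimation guarantees that it needs. Section 4 combines the two. Section 5 contains the lower bounds, and Section 6 discusses extensions and limitations.

**Notation.** We write $\|x\|$ for the Euclidean norm and $\|x\|_V^2=x^{\mathsf T}Vx$. The letter $g$ denotes a standard Gaussian vector in $\mathbb R^d$, and $C$ denotes a universal constant whose value may change. Oracles break ties by a fixed measurable rule. With $K=\max_t|\mathcal A_t|$, possibly infinite, we set

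$$k=\min\{d,\,4\log(2K)\}.$$

## 2 Estimation-to-exploration conversions

### 2.1 Gaussian domination

A confidence ellipsoid controls the estimation error in one norm. We need to control it in a geometry that depends on the action set and on $\theta^\star$, so we ask for a guarantee that covers every fixed convex shape.

**Definition 2.1.** A *penalty* is a convex function $F:\mathbb R^d\to[0,\infty)$ with $F(0)=0$. A random vector $\xi$ is *$c$-dominated* if $\mathbb EF(\xi)\le\mathbb EF(cg)$ for every penalty $F$. A random pair $(\hat\theta,V)$ with $V\succ0$ is *$c$-calibrated* if

$$\mathbb EF(\hat\theta-\theta^\star)\le\mathbb EF(cV^{-1/2}g)$$

for every penalty $F$, where $g$ is independent of $V$.

Penalties satisfy $F(\alpha x)\le\alpha F(x)$ for $\alpha\in[0,1]$, and they remain penalties after composition with a linear map. In particular, $(\hat\theta,V)$ is $c$-calibrated if $V^{1/2}(\hat\theta-\theta^\star)$ is $c$-dominated conditionally on a $\sigma$-field that determines $V$.

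### 2.2 The conversion

The next theorem is the core of the paper. It concerns a single round and does not involve the statistical model.

**Theorem 2.2.** *Let $\mathcal A$ be a deterministic compact subset of the unit ball with at most $K$ elements, and let $\Delta(a)=\max_{a'\in\mathcal A}\langle\theta^\star,a'-a\rangle$. Let $\hat\theta_0$ be deterministic. Let $(\hat\theta_s,V_s)_{s=1}^L$ be $c$-calibrated pairs with an arbitrary joint law, such that $V_s\succeq\lambda\,\mathrm{Id}$ for some constant $\lambda>0$. Let $g$ be independent of these pairs, set $\gamma=4c$, and let*

$$A_s\in\arg\max_{a\in\mathcal A}\big\langle\hat\theta_{s-1}+\gamma V_s^{-1/2}g,\;a\big\rangle .$$

*Then, with the weights (1),*

$$\sum_{s=1}^Lq_s\,\mathbb E\Delta(A_s)\le2\gamma\sum_{s=1}^Lq_s\sqrt{k\,\mathbb E\|A_s\|^2_{V_s^{-1}}}+8q_1\|\hat\theta_0-\theta^\star\|.$$

*Proof.* Let $a^\star$ be an optimal action and define

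$$F(x)=\max_{a\in\mathcal A}\big\{\langle x,a-a^\star\rangle-\Delta(a)\big\}.$$

This is a penalty, and $F(x)\le2\|x\|$. Write $\delta_s=\hat\theta_s-\theta^\star$ and $u_s=\gamma V_s^{-1/2}g$.

The maximum defining $F(\delta_{s-1}+u_s)$ is attained at $A_s$. The definition of $F$ also gives $2\langle\delta_{s-1},A_s-a^\star\rangle\le F(2\delta_{s-1})+\Delta(A_s)$. Hence

$$F(\delta_{s-1}+u_s)\le\tfrac12F(2\delta_{s-1})-\tfrac12\Delta(A_s)+\langle u_s,A_s-a^\star\rangle .$$

By convexity, $2F(u_s/2)\le F(\delta_{s-1}+u_s)+F(-\delta_{s-1})$. Combining the two inequalities yields

$$\tfrac12\Delta(A_s)+2F(u_s/2)\le\tfrac12F(2\delta_{s-1})+F(-\delta_{s-1})+\langle u_s,A_s-a^\star\rangle.\tag{3}$$

For $s\ge1$, let $\Phi_s=\mathbb EF(u_s/2)$, which is finite. Calibration and the symmetry of $g$ give

$$\mathbb EF(2\delta_s)\le\Phi_s,\qquad\mathbb EF(-\delta_s)\le\mathbb EF(u_s/4)\le\tfrac12\Phi_s .$$

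Set $\Phi_0=4\|\delta_0\|$, which bounds $\frac12F(2\delta_0)+F(-\delta_0)$. Since $\mathbb E\langle u_s,a^\star\rangle=0$, taking expectations in (3) shows that

$$\tfrac12\mathbb E\Delta(A_s)\le\mathbb E\langle u_s,A_s\rangle+\Phi_{s-1}-2\Phi_s\qquad(1\le s\le L).$$

Multiply by $2q_s$ and sum. The weights double from one layer to the next, so the $\Phi$ terms telescope. As $\Phi_L\ge0$, we obtain

$$\sum_sq_s\mathbb E\Delta(A_s)\le2\sum_sq_s\mathbb E\langle u_s,A_s\rangle+8q_1\|\delta_0\|.$$

Finally, $\langle u_s,A_s\rangle\le\gamma Z_s\|A_s\|_{V_s^{-1}}$, where

$$Z_s=\sup_{a\in\mathcal A\setminus\{0\}}\frac{|\langle g,V_s^{-1/2}a\rangle|}{\|a\|_{V_s^{-1}}}$$

and an empty supremum is zero. We have $\mathbb EZ_s^2\le\mathbb E\|g\|^2=d$. Given $V_s$, the variable $Z_s$ is the largest absolute value among at most $K$ standard normals, so also $\mathbb EZ_s^2\le4\log\mathbb Ee^{Z_s^2/4}\le4\log(\sqrt2K)$. The Cauchy–Schwarz inequality completes the proof. ∎

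### 2.3 Layers are fixed designs

It remains to produce calibrated pairs from bandit data. The following version of the argument of Auer (2002) reduces this task to fixed-design estimation. It only requires that the law of $Y_t$, given $X_t$ and the past, be determined by $t$ and $X_t$.

**Lemma 2.3.** *Suppose that the pairs $(S_t,g_t)$ are drawn using independent external randomness. Suppose also that, when $S_t=s$, the covariate $X_t$ is a function of $g_t$, the earlier observations in layers below $s$, and the earlier covariates in layer $s$. Then, for each $s$, there is a $\sigma$-field $\mathcal G_s$ that determines the rounds and covariates of layer $s$. Given $\mathcal G_s$, the labels of that layer are independent and follow the model.*

*Proof.* Realize the labels as $Y_t=\phi_t(X_t,\omega_t)$, with i.i.d. uniform variables $\omega_t$ that are independent of all the pairs $(S_i,g_i)$. Let $\mathcal G_s$ be generated by these pairs and by the variables $\omega_t\mathbb I\{S_t<s\}$. By induction on $t$, the covariate $X_t$ is determined by $\mathcal G_s$ when $S_t\le s$, and so is $Y_t$ when $S_t<s$. Given $\mathcal G_s$, the variables $\omega_t$ with $S_t=s$ are still i.i.d. uniform. ∎

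## 3 Domination bounds

Throughout this section, the covariates $x_1,\dots,x_n$ are deterministic and lie in the unit ball, and the labels are independent. The case $n=0$ is allowed.

**Lemma 3.1.**

- *(a) If $\xi_1$ is $c_1$-dominated and $\xi_2$ is $c_2$-dominated, then $\xi_1+\xi_2$ is $(c_1+c_2)$-dominated, whatever their joint law.*
- *(b) A deterministic vector $b$ with $\|b\|\le1$ is $\sqrt{2\pi}$-dominated.*
- *(c) A centered Gaussian vector with covariance at most $\mathrm{Id}$ is $1$-dominated.*
- *(d) There is a universal constant $c_0\ge1$ such that $\xi$ is $c_0$-dominated whenever $\mathbb P(|\langle v,\xi\rangle|>x)\le2e^{-x^2/2}$ for all unit vectors $v$ and all $x\ge0$.*

*Proof.* For (a), put $c=c_1+c_2$ and use $F(\xi_1+\xi_2)\le\sum_j\frac{c_j}cF(\frac c{c_j}\xi_j)$.

For (b), we may assume $\|b\|=1$. Then $\mathbb E[g\mid\langle g,b\rangle>0]=\sqrt{2/\pi}\,b$. Nonnegativity and Jensen's inequality give $\mathbb EF(\sqrt{2\pi}g)\ge\frac12F(2b)\ge F(b)$.

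For (c), add an independent centered Gaussian vector that completes the covariance to $\mathrm{Id}$, and apply Jensen's inequality.

Part (d) is deduced from Talagrand's comparison theorem in Appendix A. ∎

### 3.1 Ridge regression

We call $\varepsilon$ *$1$-sub-Gaussian* if $\mathbb Ee^{\lambda\varepsilon}\le e^{\lambda^2/2}$ for all real $\lambda$.

**Proposition 3.2.** *Let $\|\theta^\star\|\le1$ and $Y_i=\langle\theta^\star,x_i\rangle+\varepsilon_i$, with $1$-sub-Gaussian noise. Put $V=\mathrm{Id}+\sum_ix_ix_i^{\mathsf T}$ and $\hat\theta=V^{-1}\sum_ix_iY_i$. Then $V^{1/2}(\hat\theta-\theta^\star)$ is $(c_0+3)$-dominated. If the noise is Gaussian, it is $4$-dominated.*

*Proof.* We have $V^{1/2}(\hat\theta-\theta^\star)=V^{-1/2}\sum_i\varepsilon_ix_i-V^{-1/2}\theta^\star$. The first term is $1$-sub-Gaussian in every unit direction. The second is deterministic and has norm at most one. Apply Lemma 3.1. ∎

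### 3.2 Generalized linear models

Now let $\|\theta^\star\|\le B$, and suppose that $J=[-B-1,B+1]$ lies in the interior of the natural parameter space. Choose constants such that

$$0<m\le\psi''\le M\quad\text{and}\quad|\psi'''|\le R\,\psi''\quad\text{on }J,\qquad B,M,R\ge1.\tag{4}$$

Such constants exist for every nondegenerate family, and $R=1$ works for logistic and Poisson regression. The ratio $\kappa=M/m$ is the *condition number*. Condition (4) implies $\psi''(z')\le e^{R|z-z'|}\psi''(z)$ for $z,z'\in J$.

Our estimator starts from a rough guess $\bar\theta$, a matrix $P\succ0$, and guesses $z_i\in[-B,B]$ for the values $z_i^\star=\langle\theta^\star,x_i\rangle$. Fix a small $\eta>0$. Let $\psi_i$ be the twice continuously differentiable function that equals $\psi$ on $[z_i-2\eta,z_i+2\eta]$ and is quadratic on each of the two remaining half-lines. Define

$$\hat\theta=\arg\min_\theta\Big\{\tfrac12\|\theta-\bar\theta\|_P^2+\sum_i\big(\psi_i(\langle\theta,x_i\rangle)-Y_i\langle\theta,x_i\rangle\big)\Big\},\qquad V=P+\sum_i\psi''(z_i)x_ix_i^{\mathsf T}.\tag{5}$$

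The objective is strongly convex, and $V$ does not depend on the labels.

**Proposition 3.3.** *Let $r\ge5$ and $R\eta\le\min\{1/16,1/r\}$. Suppose that $\bar\theta$, $P$ and the $z_i$ are deterministic and satisfy*

$$\|\bar\theta-\theta^\star\|_P^2\le2,\qquad\|x_i\|_{P^{-1}}\le\eta,\qquad|z_i-z_i^\star|\le2\eta .$$

*Then there is an event $E$, determined by the labels and of probability at least $1-5^de^{-r^2/16}$, on which $\|\hat\theta-\theta^\star\|_V\le2r$. Moreover, $V^{1/2}(\hat\theta-\theta^\star)\mathbb I_E$ is $7c_0$-dominated.*

*Proof.* Let $\varepsilon_i=Y_i-\mu(z_i^\star)$ and $\zeta=V^{-1/2}\sum_i\varepsilon_ix_i$. For $|\lambda|\le1/(2R)$,

$$\log\mathbb Ee^{\lambda\varepsilon_i}=\psi(z_i^\star+\lambda)-\psi(z_i^\star)-\lambda\psi'(z_i^\star)\le\tfrac12e^{5/8}\psi''(z_i)\lambda^2\le\psi''(z_i)\lambda^2 .$$

Since $\|V^{-1/2}x_i\|\le\eta$, it follows that $\mathbb Ee^{\langle v,\zeta\rangle}\le e^{\|v\|^2}$ whenever $\|v\|\le1/(2R\eta)$. By Chernoff's bound,

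$$\mathbb P(\langle v,\zeta\rangle>x)\le e^{-x^2/4}\qquad\text{for }\|v\|=1\text{ and }0\le x\le r.\tag{6}$$

Let $E=\{\|\zeta\|\le r\}$. Applying (6) with $x=r/2$ to a $\frac12$-net of the sphere of size at most $5^d$ gives the stated probability. The truncated vector $\zeta\mathbb I_E$ satisfies (6) for all $x\ge0$, so it is $\sqrt2c_0$-dominated.

We have $\psi_i'(z_i^\star)=\mu(z_i^\star)$, and $\psi_i''$ is everywhere within a factor $e^{2R\eta}$ of $\psi''(z_i)$. By the mean value theorem, the first-order condition for (5) therefore reads

$$H\,V^{1/2}(\hat\theta-\theta^\star)=\zeta+b,\qquad b=V^{-1/2}P(\bar\theta-\theta^\star),$$

where $H$ is symmetric with eigenvalues in $[e^{-2R\eta},e^{2R\eta}]$. Here $\|b\|\le\sqrt2$ because $V\succeq P$. On $E$, this gives

$$\big\|V^{1/2}(\hat\theta-\theta^\star)-\zeta\big\|\le3R\eta r+e^{1/8}\sqrt2\le5 .$$

The norm bound follows. A random vector of norm at most $5$ is $5c_0$-dominated by Lemma 3.1(d), and Lemma 3.1(a) finishes the proof. ∎

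## 4 Applications

We use the standard elliptical potential argument. Adding $wxx^{\mathsf T}$ to $V$ increases $\log\det V$ by $\log(1+w\|x\|_{V^{-1}}^2)$. This increase is at least $\frac12w\|x\|^2_{V^{-1}}$ whenever $0\le w\|x\|^2_{V^{-1}}\le1$.

### 4.1 Linear models

Let $Y_t=\langle\theta^\star,X_t\rangle+\varepsilon_t$. The conditional law of $\varepsilon_t$ may be any $1$-sub-Gaussian law determined by $t$ and $X_t$. Define

$$\Gamma_T=\max_{x_1\in\mathcal A_1,\dots,x_T\in\mathcal A_T}\log\det\Big(\mathrm{Id}+\sum_{t=1}^Tx_tx_t^{\mathsf T}\Big)\le d\log\Big(1+\frac Td\Big).$$

**Theorem 4.1.** *Let $\|\theta^\star\|\le1$. Run layered Thompson sampling with $\gamma=4(c_0+3)$, or with $\gamma=16$ if the noise is Gaussian. For every oblivious sequence of action sets and every $T\ge1$,*

$$\mathbb E[\mathrm{regret}_T]\le17\gamma\sqrt{kT\,\Gamma_T}+8\log_2(2T).$$

*In particular,*

$$\mathbb E[\mathrm{regret}_T]\le C\sqrt{dT\min\{d,\log(2K)\}\log(1+T/d)} .$$

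The algorithm needs to know neither $T$ nor $K$. With rank-one updates of a Cholesky factor for each layer, a round costs $O(d^2)$ arithmetic operations and one oracle call.

*Proof.* By Lemma 2.3 and Proposition 3.2, every pair $(\hat\theta_{t,s},V_{t,s})$ with $s\ge1$ is $(\gamma/4)$-calibrated. Let $A_{t,s}$ be the action prescribed by (2) when $S_t=s$. Put $q_{t,s}=\mathbb P(S_t=s)$ and $v_{t,s}=\mathbb E\|A_{t,s}\|^2_{V_{t,s}^{-1}}$. Since $S_t$ is independent of $g_t$ and the past, Theorem 2.2 gives

$$\mathbb E[\mathrm{regret}_T]\le2\gamma\sqrt k\sum_{s=1}^{L_T}\sum_{t=1}^Tq_{t,s}\sqrt{v_{t,s}}+8\sum_{t=1}^Tq_{t,1}.\tag{7}$$

The potential argument within layer $s$ yields

$$\sum_tq_{t,s}v_{t,s}=\mathbb E\sum_{t\le T:\,S_t=s}\|X_t\|^2_{V_{t,s}^{-1}}\le2\Gamma_T .$$

There are at most $2^{\ell-1}$ rounds with $L_t=\ell$, and $2^{L_T-1}\le T$. Thus, with $j=L_T-s$,

$$\sum_tq_{t,s}\le(j+1)2^{s-1}\le(j+1)2^{-j}T .$$

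By Cauchy–Schwarz, the double sum in (7) is at most

$$\sqrt{2T\Gamma_T}\sum_{j\ge0}\sqrt{(j+1)2^{-j}}\le6\sqrt{2T\Gamma_T}.$$

The last sum in (7) is at most $L_T\le\log_2(2T)$. ∎

**Comparison with state of the art.** Li et al. (2019, Theorem 2) prove a lower bound of order $\sqrt{dT\log K\log(T/d)}$ for every algorithm in this oblivious model. It holds when $K\le2^{d/2}$ and $T\ge d(\log_2K)^{1+\epsilon}$, with a constant depending on $\epsilon>0$. For unrestricted action sets, it gives $d\sqrt{T\log(T/d)}$. Theorem 4.1 matches both bounds up to a constant factor.

| Algorithm | Order of regret | Choosing an action requires |
|---|---|---|
| Abbasi-Yadkori et al. (2011) | $d\sqrt T\log T$ | convex maximization |
| Agrawal and Goyal (2013) | $d\sqrt{kT}\,\mathrm{polylog}(T)$ | one oracle call |
| Zhu et al. (2022) | $d^{3/2}\sqrt T\,\mathrm{polylog}(T)$ | polynomially many oracle calls |
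| Li et al. (2019) | $\sqrt{dT\log K\log T}\,\mathrm{poly}(\log\log KT)$ | enumeration of $\mathcal A_t$ |
| Theorem 4.1 | $\sqrt{dkT\log(1+T/d)}$ | one oracle call |

The first three guarantees also hold for adaptive action sets. Theorem 5.2 shows that ours cannot.

### 4.2 Generalized linear models

We return to the setting of (4), with a known horizon $T\ge2$. Let

$$\sigma_t^2=\psi''(\langle\theta^\star,a_t^\star\rangle),\qquad\Sigma_T=\sum_{t=1}^T\sigma_t^2,\qquad\Lambda=\log(2MBT).$$

Thus $\sigma_t^2$ is the variance of the label of the optimal action. The learner does not know $\Sigma_T$. It uses $L=\lceil\log_2(T+1)\rceil$ layers in every round, together with the parameters

$$\gamma=28c_0,\qquad r^2=32(d+\Lambda),\qquad\eta=\frac1{8\gamma r(R+\sqrt M)},\qquad\tau=\frac\eta{8\sqrt d},\qquad\rho^2=\frac{6d\Lambda}m .$$

The rough guess needed in (5) comes from a separate *pilot sample*. Let $\mathcal W_t$ be the set of pilot rounds before round $t$. Let $\bar\theta_t$ maximize their likelihood over the ball of radius $B$, and put

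$$P_t=\frac{\mathrm{Id}}{4B^2}+\frac1{\rho^2}\sum_{i\in\mathcal W_t}X_iX_i^{\mathsf T}.$$

For $s\ge1$, the pair $(\hat\theta_{t,s},V_{t,s})$ is given by (5), applied to the data stored in layer $s$ with $(\bar\theta,P)=(\bar\theta_t,P_t)$. We set $\hat\theta_{t,0}=\bar\theta_t$. Round $t$ proceeds as follows.

1. Draw $g_t'\sim\mathcal N(0,\mathrm{Id})$ and compute $a=\mathrm{opt}_t(P_t^{-1/2}g_t')$. If $\|a\|_{P_t^{-1}}>\tau$, play $a$, add the observation to the pilot sample, and end the round.
2. Otherwise, draw $S_t$ from (1) and play according to (2).
3. If $\|X_t\|_{P_t^{-1}}\le\eta$, store $(X_t,Y_t)$ in layer $S_t$, with the guess $z_t=\langle\bar\theta_t,X_t\rangle$.

**Theorem 4.2.** *Under (4), for every $\theta^\star$ with $\|\theta^\star\|\le B$ and every oblivious sequence of action sets, this algorithm satisfies*

$$\mathbb E[\mathrm{regret}_T]\le C\sqrt{d\,k\,\Lambda\,\Sigma_T}+C\kappa B(R^2+M)\,d^4\Lambda^3 .$$

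*Proof.* No round has regret larger than $2MB$. Call round $t$ *safe* if $\|a\|_{P_t^{-1}}\le\eta$ for all $a\in\mathcal A_t$. Call it *regular* if it is safe and is not a pilot round.

*Step 1: few rounds are irregular.* All the matrices $P_t$ and $V_{t,s}$ lie between $\mathrm{Id}/(4B^2)$ and $(1/(4B^2)+MT)\mathrm{Id}$, and they increase with $t$. Each of their log-determinants therefore grows by at most $2d\Lambda$ in total. A pilot round increases $\log\det P_t$ by at least $\tau^2/(2\rho^2)$. Hence the number of pilot rounds is at most

$$N=4d\Lambda\rho^2/\tau^2\le C(R^2+M)d^4\Lambda^3/m .$$

Whether round $t$ is safe is determined before $g_t'$ is drawn. If it is unsafe, fix an action $a_0$ with $\|a_0\|_{P_t^{-1}}>\eta$. With probability at least $0.3-1/16>1/5$, we have both $\langle P_t^{-1/2}g_t',a_0\rangle>\eta/2$ and $\|g_t'\|\le4\sqrt d$. The oracle's answer $a$ then satisfies $\|a\|_{P_t^{-1}}>\tau$, so the round is a pilot round.

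The expected number of unsafe rounds is thus at most $5N$. Irregular rounds contribute at most $12MBN$ to the expected regret.

*Step 2: calibration.* The pilot rounds and their covariates depend only on the vectors $g_t'$. Condition on all these vectors and on the pilot labels. This fixes $\bar\theta_t$, $P_t$ and the set of regular rounds, and leaves the remaining randomness unaffected. By Lemma A.1,

$$\|\bar\theta_t-\theta^\star\|^2_{P_t}\le2\qquad\text{for all }t\le T,\tag{8}$$

except on an event of probability at most $1/T$, which costs at most $2MB$. From now on, expectations are conditional on a pilot realization that satisfies (8).

The decision to store an observation and its guess $z_t$ depend only on $X_t$ and the pilot, so Lemma 2.3 applies. The storage rule, (8) and the monotonicity of $P_t$ verify the hypotheses of Proposition 3.3 for every layer and round. Let $E_{t,s}$ be the event provided by that proposition. It has probability at least $1-1/T$.

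Set $\tilde\theta_{t,s}=\hat\theta_{t,s}$ on $E_{t,s}$, and $\tilde\theta_{t,s}=\theta^\star$ otherwise. For $s=0$, let $E_{t,0}$ be the whole space. The pairs $(\tilde\theta_{t,s},V_{t,s})$ with $s\ge1$ are then $7c_0$-calibrated.

Let $A_{t,s}$ be the action (2) for $S_t=s$, and let $\tilde A_{t,s}$ be the action obtained by using $\tilde\theta_{t,s-1}$ instead. Put $v_{t,s}=\mathbb E\|\tilde A_{t,s}\|^2_{V_{t,s}^{-1}}$ and $\Delta_t(a)=\langle\theta^\star,a_t^\star-a\rangle$. Since $q_1\le1/T$, Theorem 2.2 gives

$$\sum_sq_s\mathbb E\Delta_t(\tilde A_{t,s})\le2\gamma\sum_sq_s\sqrt{kv_{t,s}}+16B/T.\tag{9}$$

*Step 3: localization.* Fix a regular round $t$. The event $E_{t,s-1}\cap\{\|g_t\|\le r\}$ has probability at least $1-2/T$. On this event, $A_{t,s}=\tilde A_{t,s}$ and

$$\Delta_t(A_{t,s})\le\big\langle\hat\theta_{t,s-1}-\theta^\star+\gamma V_{t,s}^{-1/2}g_t,\;A_{t,s}-a_t^\star\big\rangle\le(2r+\gamma r)\,2\eta\le\frac1{2R}.$$

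Here we applied Cauchy–Schwarz in the norm of $P_t$, using safety and $V_{t,j}\succeq P_t$ for $j\ge1$. For $s=1$, the bound on the estimation error is (8).

On the same event, (4) shows that the regret of $A_{t,s}$ is at most $e\sigma_t^2\Delta_t(A_{t,s})$. It also shows that $\sigma_t^2\le e\,\psi''(\langle\bar\theta_t,A_{t,s}\rangle)$, because $|\langle\bar\theta_t-\theta^\star,A_{t,s}\rangle|\le\sqrt2\eta\le1/(2R)$. By the first of these facts and (9), the regular rounds contribute at most

$$2e\gamma\sqrt k\sum_s\sum_{t\text{ regular}}q_s\sigma_t^2\sqrt{v_{t,s}}+CMB.\tag{10}$$

*Step 4: summation.* Every regular round is stored, and every stored observation satisfies $\psi''(z_t)\|X_t\|^2_{V_{t,s}^{-1}}\le M\eta^2\le1$. The second fact from Step 3 and the potential argument give

$$\sum_{t\text{ regular}}q_s\sigma_t^2v_{t,s}\le e\,\mathbb E\sum_{t\text{ stored in }s}\psi''(z_t)\|X_t\|^2_{V_{t,s}^{-1}}+2M\eta^2\le4ed\Lambda+2 .$$

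By Cauchy–Schwarz, the inner sum in (10) is at most $C\sqrt{q_s\Sigma_T\,d\Lambda}$. Since $\sum_s\sqrt{q_s}\le C$, the theorem follows. ∎

**Comparison with state of the art.** Optimism with likelihood-based confidence sequences has a leading term of order $d\Lambda\sqrt{\Sigma_T}$ (Lee et al., 2024), and it faces the same hard optimization problem as in the linear case. The randomized method of Janz et al. (2024) has leading term $\tilde O(d^{3/2}\sqrt{\Sigma_T})$. Our leading term improves on both. For logistic bandits, it is within a factor $\sqrt\Lambda$ of the $d\sqrt{\Sigma_T}$ lower bound of Abeille et al. (2021).

For finite action sets, the $\sqrt d$ rates of Li et al. (2017) and Jun et al. (2021) assume stochastic contexts with a well-conditioned covariance. We need neither assumption. The idea of collecting a pilot sample only when it is needed comes from Faury et al. (2022). Our lower-order term scales as $\kappa d^4$, which is worse than the $\kappa d^2$ known for optimistic methods.

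## 5 Lower bounds

Both results in this section concern the linear model with standard Gaussian noise, $\|\theta^\star\|\le1$ and $d\ge2$. The letter $c_1$ denotes a sufficiently small universal constant. The condition $d^3\le T\le e^{c_1d}$ therefore forces $d$ to be large.

### 5.1 Optimism with an arbitrary width

Let $\hat\theta_t$ and $V_t=\mathrm{Id}+\sum_{i<t}X_iX_i^{\mathsf T}$ be the ridge estimate and design matrix computed from all past data. Regularized likelihood sets are ellipsoids $\{\theta:\|\theta-\hat\theta_t\|_{V_t}\le b\}$. Optimism with such a set maximizes the index $\langle\hat\theta_t,a\rangle+b\|a\|_{V_t^{-1}}$.

**Proposition 5.1.** *Let $d^3\le T\le e^{c_1d}$. For every $b\ge0$, there is an oblivious instance with $K\le d+1$ on which this rule has expected regret at least $c_1d\sqrt T$.*

On these instances, Theorem 4.1 gives $O(\sqrt{dT\log d\log T})$. The first half of the proof adapts the selection-bias construction of Hamidi and Bayati (2020).

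*Proof.* Suppose first that $b\le\sqrt d/30$. Let $n=\lfloor(d-1)/2\rfloor$, take orthonormal vectors $f_0,f_1,f_1',\dots,f_n,f_n'$, and set $\theta^\star=f_0/10$. For each $j\in\{1,\dots,n\}$, present the three sets

$$\{f_j\},\qquad\{f_j'\},\qquad\big\{(f_j+f_0)/\sqrt2,\;(f_j'+f_0)/\sqrt2\big\},$$

and denote the corresponding noises by $\varepsilon_j,\varepsilon_j',\varepsilon_j''$. Afterwards, always present $\{0,f_0\}$.

The two actions in the third set have equal $V_t^{-1}$-norms, so the rule selects the one with the larger earlier noise. After $3n$ rounds, minimize the ridge objective over all coordinates other than $\vartheta=\langle\theta,f_0\rangle$. Up to a constant, what remains is

$$\vartheta^2+\frac25\sum_{j=1}^n\Big(\frac1{10}+\sqrt2\varepsilon_j''-\frac12\max\{\varepsilon_j,\varepsilon_j'\}-\vartheta\Big)^2 .$$

As $d\to\infty$, the minimizer converges in probability to $1/10-1/(2\sqrt\pi)<-0.18$. The bonus of $f_0$ is $b/\sqrt{1+2n/5}<0.08$. With probability at least $1/2$, the index of $f_0$ is therefore negative. The rule then plays $0$ in all remaining rounds, and its regret is at least $(T-3n)/10$.

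Now suppose that $b>\sqrt d/30$. Let every action set consist of $0$ and the standard basis, and let every coordinate of $\theta^\star$ equal $-\alpha$, where $\alpha=d/(60\sqrt T)$. A basis vector that has been played $n\le T/d$ times, with noise sum $W$, has index

$$\frac{W-n\alpha}{n+1}+\frac b{\sqrt{n+1}} .$$

This is positive if $W\ge-\sqrt{nd}/60$. By a union bound, that condition holds for all basis vectors and all $n\le T/d$ with probability at least $1-Te^{-d/7200}\ge1/2$. At any time, some basis vector has been played at most $T/d$ times. On this event, the action $0$ is therefore never chosen, and the regret is $\alpha T$. ∎

### 5.2 Adaptively chosen action sets

Now allow $\mathcal A_t$ to depend on $\theta^\star$ and on the earlier covariates and labels. Call a learner a *$Q$-query learner* if it accesses $\mathcal A_t$ only through the oracle and only during round $t$, plays one of that round's answers, and makes at most $Q$ calls in total. Its other computations are unrestricted.

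**Theorem 5.2.** *Let $d^3\le T\le Q\le e^{c_1d}$. For every $Q$-query learner, there are a parameter and an adaptive choice of action sets such that*

$$\mathbb E[\mathrm{regret}_T]\ge\tfrac18\,d^{3/2}\sqrt{T/\log Q}.$$

*Proof.* Let $\varrho=\sqrt{(\log Q)/d}\le1/16$ and $\lambda=T\varrho^2/d\ge4d$. Draw $\theta^\star\sim\mathcal N(0,\mathrm{Id}/\lambda)$ and define

$$U_t=\lambda\,\mathrm{Id}+\sum_{i<t}X_iX_i^{\mathsf T},\qquad m_t=U_t^{-1}\sum_{i<t}X_iY_i,\qquad w_t=\tfrac12\sqrt{\lambda/d}\,(\theta^\star-m_t).$$

Let $\mathcal A_t$ be the ball of radius $\varrho$, together with the point $w_t$ if $\|w_t\|\le1$. To a query $v$, the oracle answers $\varrho v/\|v\|$ whenever that point is optimal. It answers $0$ if $v=0$.

Consider a reference run that uses the same randomness but contains no extra points. There, the oracle carries no information about $\theta^\star$. Given the history and the learner's randomness, we thus have $\theta^\star\sim\mathcal N(m_t,U_t^{-1})$. Hence $w_t$ is conditionally centered Gaussian with covariance at most $\mathrm{Id}/(4d)$. Each query $v$ satisfies $\langle v,w_t\rangle>\varrho\|v\|$ with conditional probability at most $e^{-2d\varrho^2}=Q^{-2}$.

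Let $E$ be the event that no query in the reference run satisfies this inequality, that $\|w_t\|\le1$ for all $t$, and that $\|\theta^\star\|\le1$. Since $\mathbb P(\|g\|>2\sqrt d)\le e^{-d/2}$,

$$\mathbb P(E^c)\le1/Q+(T+1)e^{-d/2}\le2^{-8}.$$

On $E$, the two runs coincide, and the regret of round $t$ is at least $\langle\theta^\star,w_t\rangle-\varrho\|\theta^\star\|$.

In the reference run, $\operatorname{tr}U_t\le2\lambda d$, so $\operatorname{tr}U_t^{-1}\ge d/(2\lambda)$. Therefore

$$\mathbb E\langle\theta^\star,w_t\rangle=\tfrac12\sqrt{\lambda/d}\;\mathbb E\operatorname{tr}U_t^{-1}\ge\tfrac14\sqrt{d/\lambda}.$$

We have $\varrho\,\mathbb E\|\theta^\star\|\le\frac1{16}\sqrt{d/\lambda}$. Moreover, $\mathbb E\|\theta^\star\|^4\le3(d/\lambda)^2$ and $\mathbb E\|w_t\|^4\le3/16$, so Hölder's inequality gives $\mathbb E[\langle\theta^\star,w_t\rangle\mathbb I_{E^c}]\le\frac1{16}\sqrt{d/\lambda}$. As regret is nonnegative, we conclude that

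$$\mathbb E\big[\mathrm{regret}_T\,\mathbb I\{\|\theta^\star\|\le1\}\big]\ge\tfrac18T\sqrt{d/\lambda}=\tfrac18d^{3/2}\sqrt{T/\log Q}.$$

Some parameter in the unit ball therefore has at least this expected regret. ∎

## 6 Discussion

For oblivious action sets, the cost of inference with adaptive covariates can be avoided by the learner that collects them. Exploration then needs only fixed-design estimation and linear optimization. In our GLM algorithm, a confidence sequence is used just once, to locate the region in which the curvature of $\psi$ is nearly constant.

**Extensions.** When $K$ is finite, the first bound of Theorem 4.1 is at most $C\sqrt{T\Gamma_T\log(2K)}+8\log_2(2T)$, which does not involve $d$. It therefore holds for functions of norm at most one in the reproducing kernel Hilbert space of a kernel bounded by one: apply the theorem in the span of the finitely many feature vectors. The perturbation in (2) becomes a scaled, centered Gaussian process posterior sample. For comparison, the bound of Chowdhury and Gopalan (2017) for kernel Thompson sampling scales as $\Gamma_T\sqrt T$, and the square-root dependence on $\Gamma_T$ was obtained by Valko et al. (2013) through elimination.

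**Inference after the experiment.** By Lemma 2.3, any confidence set that is valid for fixed designs is valid on the data of a layer. This includes the set in Theorem 4.3 of Clerico et al. (2025), whose width does not grow with the sample size. Under Gaussian noise, it also includes exact least-squares intervals for estimable contrasts. In the linear algorithm, one of the top two layers receives a constant fraction of all rounds in expectation.

**Limitations.** Our regret bounds hold in expectation, and we have not optimized the constant $\gamma$. Clerico et al. (2025) ask how far the dependence on $1/m$ in their bounds can be reduced. We remove it from the leading term of the bandit regret, but it remains in the cost of the pilot, and we do not know the best possible lower-order term. Finally, Theorem 5.2 is a statement about one oracle model. It does not cover learners that revisit earlier action sets or that are given explicit descriptions of them.

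## Appendix A: Technical lemmas

We use Talagrand's comparison theorem in the following tail form (Talagrand, 2014, Chapter 2; see also Vershynin, 2018, Sections 8.5–8.6). There is a universal constant $C_1\ge1$ such that, if $\xi$ satisfies the hypothesis of Lemma 3.1(d), then for every compact $\mathcal Z\subset\mathbb R^d$ containing $0$ and every $x\ge0$,

$$\mathbb P\Big(\max_{z\in\mathcal Z}\langle z,\xi\rangle>C_1\Big(\mathbb E\max_{z\in\mathcal Z}\langle z,g\rangle+x\max_{z\in\mathcal Z}\|z\|\Big)\Big)\le2e^{-x^2}.\tag{11}$$

For centered vectors, van Handel (2025) proves a comparison for all convex functions. The version we need follows directly from (11).

*Proof of Lemma 3.1(d).* Fix a penalty $F$ and $y>0$. The set $\{F\le y\}$ is closed and convex, and it contains a neighborhood of the origin. Its polar $\mathcal Z$ is thus compact, and $F(x)>y$ holds if and only if $\max_{z\in\mathcal Z}\langle z,x\rangle>1$. Put $p=\mathbb P(F(g)>y)$ and $\sigma=\max_{z\in\mathcal Z}\|z\|$. We claim that

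$$\mathbb P\big(F(\xi/(3C_1))>y\big)\le8p.\tag{12}$$

This is trivial if $\sigma=0$ or $p\ge1/8$. Otherwise, for a standard normal variable $G$,

$$\tfrac18>p\ge\mathbb P(G>1/\sigma)\ge\tfrac14e^{-1/\sigma^2}.$$

Since $\mathbb P(G>1)>1/8$, we have $\sigma\le1$. The variable $\max_z\langle z,g\rangle$ has median at most one. By the Gaussian Poincaré inequality, its variance is at most $\sigma^2$, so its mean is at most two. Taking $x=1/\sigma$ in (11) proves (12).

Integrating over $y$ gives $\mathbb EF(\xi/(3C_1))\le8\,\mathbb EF(g)\le\mathbb EF(8g)$. Applying this to the penalty $F(3C_1\,\cdot)$ proves the claim with $c_0=24C_1$. ∎

The last lemma is an instance of the analytic conversion of Clerico et al. (2025, Theorem 2.2), with a uniform prior as in Lee et al. (2024).

**Lemma A.1.** *In the setting of Theorem 4.2, the event (8) has probability at least $1-1/T$.*

*Proof.* Let $\mathcal L_t$ be the negative log-likelihood of the rounds in $\mathcal W_t$. Put $\alpha=(MT)^{-1/2}\le1$, and let $\pi$ be uniform on the ball of radius $B+\alpha$. The process

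$$\int e^{\mathcal L_t(\theta^\star)-\mathcal L_t(\theta)}\,\mathrm d\pi(\theta)$$

is a nonnegative martingale starting at one. By Ville's inequality, it never exceeds $T$, with probability at least $1-1/T$.

Restrict the integral to the ball of radius $\alpha$ around $\bar\theta_t$, which has mass $(1+B/\alpha)^{-d}$. The average of $\mathcal L_t-\mathcal L_t(\bar\theta_t)$ over this ball is at most $MT\alpha^2/2=1/2$, since the linear term cancels by symmetry. Jensen's inequality gives

$$\mathcal L_t(\theta^\star)-\mathcal L_t(\bar\theta_t)\le\log T+d\log(1+B/\alpha)+\tfrac12\le3d\Lambda .$$

By (4) and the first-order optimality of $\bar\theta_t$, the left-hand side is at least $\frac m2\sum_{i\in\mathcal W_t}\langle X_i,\bar\theta_t-\theta^\star\rangle^2$. This sum of squares is therefore at most $\rho^2$. Together with $\|\bar\theta_t-\theta^\star\|\le2B$, this gives (8). ∎

## References

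Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *NeurIPS*.

Abeille, M., Faury, L. and Calauzènes, C. (2021). Instance-wise minimax-optimal algorithms for logistic bandits. *AISTATS*.

Abeille, M., Janz, D. and Pike-Burke, C. (2025). When and why randomised exploration works (in linear bandits). *ALT*.

Abeille, M. and Lazaric, A. (2017). Linear Thompson sampling revisited. *Electronic Journal of Statistics* 11.

Agrawal, S. and Goyal, N. (2013). Thompson sampling for contextual bandits with linear payoffs. *ICML*. Full version: arXiv:1209.3352.

Auer, P. (2002). Using confidence bounds for exploitation-exploration trade-offs. *Journal of Machine Learning Research* 3.

Chowdhury, S. R. and Gopalan, A. (2017). On kernelized multi-armed bandits. *ICML*.

Chu, W., Li, L., Reyzin, L. and Schapire, R. (2011). Contextual bandits with linear payoff functions. *AISTATS*.

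Clerico, E., Flynn, H., Kotłowski, W. and Neu, G. (2025). Confidence sequences for generalized linear models via regret analysis. arXiv preprint.

Dani, V., Hayes, T. and Kakade, S. (2008). Stochastic linear optimization under bandit feedback. *COLT*.

Faury, L., Abeille, M., Jun, K.-S. and Calauzènes, C. (2022). Jointly efficient and optimal algorithms for logistic bandits. *AISTATS*.

Hamidi, N. and Bayati, M. (2020). On frequentist regret of linear Thompson sampling. arXiv preprint.

Hazan, E. and Karnin, Z. (2016). Volumetric spanners: an efficient exploration basis for learning. *Journal of Machine Learning Research* 17.

Hu, H. and Simchi-Levi, D. (2026). Tight sequential confidence intervals for online kernel regression. arXiv:2611.19772.

Janz, D., Liu, S., Ayoub, A. and Szepesvári, C. (2024). Exploration via linearly perturbed loss minimisation. *AISTATS*.

Jun, K.-S., Jain, L., Mason, B. and Nassif, H. (2021). Improved confidence bounds for the linear logistic model and applications to bandits. *ICML*.

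Katz-Samuels, J., Jain, L., Karnin, Z. and Jamieson, K. (2020). An empirical process approach to the union bound: practical algorithms for combinatorial and linear bandits. *NeurIPS*.

Lattimore, T. (2023). A lower bound for linear and kernel regression with adaptive covariates. *COLT*.

Lee, J., Yun, S.-Y. and Jun, K.-S. (2024). A unified confidence sequence for generalized linear models, with applications to bandits. *NeurIPS*.

Li, L., Lu, Y. and Zhou, D. (2017). Provably optimal algorithms for generalized linear contextual bandits. *ICML*.

Li, Y., Wang, Y. and Zhou, Y. (2019). Nearly minimax-optimal regret for linearly parameterized bandits. *COLT*. arXiv:1904.00242.

Russo, D. and Van Roy, B. (2014). Learning to optimize via posterior sampling. *Mathematics of Operations Research* 39.

Talagrand, M. (2014). *Upper and Lower Bounds for Stochastic Processes*. Springer.

Valko, M., Korda, N., Munos, R., Flaounas, I. and Cristianini, N. (2013). Finite-time analysis of kernelised contextual bandits. *UAI*.

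van Handel, R. (2025). On the subgaussian comparison theorem. arXiv preprint.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wagenmaker, A., Katz-Samuels, J. and Jamieson, K. (2021). Experimental design for regret minimization in linear bandits. *AISTATS*.

Zhang, T. (2022). Feel-good Thompson sampling for contextual bandits and reinforcement learning. *SIAM Journal on Mathematics of Data Science* 4.

Zhu, Y., Foster, D. J., Langford, J. and Mineiro, P. (2022). Contextual bandits with large action spaces: made practical. *ICML*. arXiv:2207.05836.
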